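# Classical limit of the Nelson model without cut off.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical limit of the Nelson model uniformly in the ultraviolet cut off, including the renormalized model, for massive or massless bosons and arbitrary square integrable classical data. Normal ordered products of creation and annihilation operators, averaged over coherent or fixed particle states, are given by the Schrödinger–Klein–Gordon flow up to an error $\lambda^2$, where $\lambda$ is the coupling constant, once the Schrödinger component is corrected by an explicit logarithmic Fourier multiplier. This rate is optimal. Without cut off, the multiplier can be dropped at the same rate if and only if $\log(1-\Delta)u_0\in L^2$. We also approximate the evolved state in norm, with error $\lambda$, by the evolution of quantum fluctuations.

## 1. Introduction.

The method of Hepp (1974) and Ginibre and Velo (1979) describes many bosons by a classical field equation together with a quadratic theory of fluctuations. Rodnianski and Schlein (2009) made it quantitative. Chen and Lee (2011) and Chen, Lee and Schlein (2011) reached the optimal rate for Hartree dynamics. For the Nelson model with cut off, Falconi (2013) proved that normal ordered products converge at rate $\lambda^2$, with constants that diverge when the cut off is removed. The cut off model was studied further by Ammari and Falconi (2014) and Leopold and Pickl (2018), and expanded to all orders by Falconi, Leopold, Mitrouskas and Petrat (2023).

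For the renormalized model, Ammari and Falconi (2017) proved convergence without a rate. The best quantitative results we know are those of Falconi, Lampart, Leopold and Mitrouskas (2023). They treat $n=\lambda^{-2}$ particles, massive bosons, and data with $u_0\in H^3$, $\omega^{5/2}\alpha_0\in L^2$. They obtain the rate $n^{-1/4}$ for reduced densities in trace norm, starting from dressed states of finite energy. They also obtain the rate $n^{-1/4}\sqrt{\log n}$ for the norm approximation. We obtain the rates $n^{-1}$ and $n^{-1/2}$ with no regularity or energy assumption.

### 1.1. The Hilbert space of quantum theory.

Let $\mathscr H$ be the symmetric Fock space over $\mathfrak h=L^2(\mathbb R^3)\oplus L^2(\mathbb R^3)$, with vacuum $\Omega$. The operators $\psi^\#(x)$ create and annihilate non-relativistic *particles*, and the $a^\#(k)$ relativistic *bosons*. The number operators are $N_1$, $N_2$ and $N=N_1+N_2$. The space $\mathscr H^\nu$ has norm $\|\Phi\|_{(\nu)}=\|(N+1)^{\nu/2}\Phi\|$. For $z=(u,\alpha)\in\mathfrak h$, the Weyl operator $C(z)$ shifts $(\psi,a)$ to $(\psi+u,a+\alpha)$.

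We use the standard bounds
$$\|C(z)\Phi\|_{(\nu)}\le K(1+\|z\|)^\nu\|\Phi\|_{(\nu)},\qquad \|(C(z)-1)\Phi\|\le K\|z\|\,\|\Phi\|_{(1)} .\tag{1.1}$$
Also, a normal ordered monomial of degree $e$, whose kernel is a bounded operator $b$ between tensor powers of $\mathfrak h$, maps $\mathscr H^{\nu+e}$ to $\mathscr H^\nu$ with norm at most $K\|b\|$.

### 1.2. The Nelson Hamiltonian.

We choose units in which the particle mass is $1/2$. Fix $\mu\ge0$, and for $0<\sigma\le\infty$ set
$$\omega(k)=\sqrt{k^2+\mu^2},\qquad f(k)=(2\pi)^{-3/2}(2\omega(k))^{-1/2}\,1_{|k|\le\sigma},$$
$$\ell(p)=\frac1{8\pi^2}\Big[\log(1+p^2)-\log\Big(1+\frac{p^2}{1+\sigma^2}\Big)\Big].$$
For $\sigma<\infty$ we have $\ell=\Sigma(0)-\Sigma$, where
$$\Sigma(p)=\frac1{8\pi^2}\log\Big(1+\frac{\sigma^2}{1+p^2}\Big).$$
Both $\ell$ and $\Sigma$ act on the particles as functions of $p=-i\nabla$. For $\sigma<\infty$ and $0<\lambda\le1$ let
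$$H=H_0+\lambda H_I+\lambda^2\Sigma(0)N_1,\qquad H_0=\mathrm d\Gamma_1(-\Delta)+\mathrm d\Gamma_2(\omega),$$
$$H_I=\int\varphi\,\psi^*\psi\,\mathrm dx,\qquad \varphi(x)=\int f(k)\big(a(k)e^{ikx}+a^*(k)e^{-ikx}\big)\mathrm dk,$$
and $U(t)=e^{-itH}$.

The constant $\Sigma(0)$ differs from Nelson's counterterm $\int f^2(k^2+\omega)^{-1}\mathrm dk$ by a quantity that converges as $\sigma\to\infty$. Hence $U(t)$ converges strongly to a unitary group as $\sigma\to\infty$; see Nelson (1964) for $\mu>0$, and Theorem 2 of Matte and Møller (2018, Section 2) for $\mu\ge0$. This limit defines $U(t)$ for $\sigma=\infty$. Limits in $\sigma$ may be taken along a fixed sequence.

### 1.3. The classical equations.

With $A[\alpha](x)=2\,\mathrm{Re}\int f(k)\alpha(k)e^{ikx}\mathrm dk$, the Schrödinger–Klein–Gordon system is
$$i\partial_tu=-\Delta u+A[\alpha]u,\qquad i\partial_t\alpha=\omega\alpha+f\int e^{-ikx}|u|^2\mathrm dx .\tag{1.2}$$
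For every $z_0=(u_0,\alpha_0)\in\mathfrak h$ and $\sigma\le\infty$ it has a global solution $z(t)=(u(t),\alpha(t))$, constructed in Section 3.

### 1.4. The classical limit.

We consider the three states of Falconi (2013):
$$\Lambda=C(z_0/\lambda)\Omega,\qquad \Psi=u_0^{\otimes n}\otimes C(\alpha_0/\lambda)\Omega,\qquad \Theta=u_0^{\otimes n}\otimes\alpha_0^{\otimes n}.$$
For $\Psi$ and $\Theta$ we require $n=\lambda^{-2}\in\mathbb N$ and $\|u_0\|_2=1$. For $\Theta$ we also require $\|\alpha_0\|_2=1$. Given $q,r,h,l\in\mathbb N_0$ with sum $\delta$, the amplitude in the state $\Xi$ is
$$\mathcal A_\Xi(t)=\lambda^\delta\Big\langle U(t)\Xi,\ \prod_{i\le q}\psi^*(x_i)\prod_{i\le r}\psi(y_i)\prod_{i\le h}a^*(k_i)\prod_{i\le l}a(k_i')\,U(t)\Xi\Big\rangle .$$
Its classical counterpart is $\Pi(u,\alpha)=\bar u^{\otimes q}\otimes u^{\otimes r}\otimes\bar\alpha^{\otimes h}\otimes\alpha^{\otimes l}$.

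### 1.5. Notations about constants.

We take $1\le T\le\lambda^{-2}$, and let $R\ge1$ bound $\|z(t)\|$ for $|t|\le T$. For $\Theta$, the number $R$ must bound the solutions with all data $(u_0,e^{-i\phi}\alpha_0)$. Such an $R$ always exists.

The constants $c,K>0$ depend only on $\mu$, on $R$, and on indices such as $\nu$ and $\delta$. We write $K_T$ for constants of the form $Ke^{KT}$. **No constant depends on $\sigma$ or $\lambda$** unless this is stated.

Section 2 states the results. Section 3 treats the classical equations. Section 4 treats the quantum evolution and proves Theorem 1. Section 5 proves Theorems 2 and 3.

## 2. Statement of main results and outline of the proofs.

### 2.1. Convergence of quantum evolution.

For $\sigma<\infty$ let $U_2(t,s)$ be the propagator of the quadratic Hamiltonian
$$H_0+\int A[\alpha(t)]\psi^*\psi\,\mathrm dx+\int\varphi\,\big(u(t)\psi^*+\bar u(t)\psi\big)\mathrm dx+\langle u(t),\Sigma u(t)\rangle .$$
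It does not depend on $\lambda$.

**Theorem 1.** *Let $z_0\in\mathfrak h$. As $\sigma\to\infty$, $U_2(t,s)$ converges strongly to a unitary propagator, which defines $U_2$ for $\sigma=\infty$. There are an absolute constant $\nu_0$ and real phases $\vartheta$, independent of $\Phi$, such that for all $\sigma\le\infty$ and $|t|\le T$*
$$\Big\|U(t)C(z_0/\lambda)\Phi-e^{i\vartheta}e^{-it\lambda^2\mathrm d\Gamma_1(\ell)}\,C(z(t)/\lambda)\,U_2(t,0)\Phi\Big\|\le \lambda K_T\|\Phi\|_{(\nu_0)} .$$

In the interaction representation, the time integral of $H_I$ is Hölder continuous of exponent $1/2$, uniformly in $\sigma$. Its second iterated integral is also under control after subtraction of $\Sigma$. We show that these two facts and unitarity control perturbation theory to all orders. This step adapts arguments from the theory of rough paths: Lyons (1998), Davie (2008), and Bailleul and Gubinelli (2017).

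### 2.2. Classical limit of annihilation and creation operators.

Set
$$z_\lambda(t)=\big(e^{-it\lambda^2\ell}u(t),\,\alpha(t)\big).$$
Define $z_{\lambda,\phi}(t)$ in the same way from the data $(u_0,e^{-i\phi}\alpha_0)$, and put
$$\Pi_\Lambda=\Pi(z_\lambda(t)),\qquad \Pi_\Psi=\delta_{qr}\Pi(z_\lambda(t)),\qquad \Pi_\Theta=\delta_{qr}\int_0^{2\pi}\Pi(z_{\lambda,\phi}(t))\frac{\mathrm d\phi}{2\pi}.$$

**Theorem 2.** *For all $z_0\in\mathfrak h$, $\sigma\le\infty$, $\Xi\in\{\Lambda,\Psi,\Theta\}$, $q,r,h,l\in\mathbb N_0$ and $|t|\le T$,*
$$\|\mathcal A_\Xi(t)-\Pi_\Xi\|_{L^2(\mathbb R^{3\delta})}\le\lambda^2K_T .$$

Since the observables are unbounded, we need a bound on the moments of $N_2$ that is polynomial in $\lambda^{-1}$ and uniform in $\sigma$. It is Proposition 5.1. Its proof uses the fact that, in the presence of very many bosons, the couplings of different particles almost commute.

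Let $\Pi^0_\Xi$ denote $\Pi_\Xi$ without the multiplier $e^{-it\lambda^2\ell}$.

**Theorem 3.** *Let $\sigma=\infty$, fix $z_0$ and $t\ne0$, and let $\lambda\to0$.*

1. *$\mathcal A_\Xi(t)\to\Pi^0_\Xi$ in $L^2$. The error is $O(\lambda^2)$ if $\log(1-\Delta)u_0\in L^2$, and for all data if $q=r=0$.*
2. *If $\log(1-\Delta)u_0\notin L^2$, then $\lambda^{-2}\|\mathcal A_\Xi(t)-\Pi^0_\Xi\|_2\to\infty$ both for the amplitude of $\psi$ in $\Lambda$ and for the amplitude of $\psi^*\psi$ in $\Psi$.*
3. *If $u_0\neq0$ and $t>0$ is small, the error in Theorem 2 is not $o(\lambda^2)$ for at least one of the amplitudes of $\psi$, $a$, $\psi a$ in $\Lambda$.*

### 2.3. Discussion of the results.

For $\sigma<\infty$ the function $\ell$ is bounded, and Theorem 2 gives back the rate of Falconi (2013). For $\sigma=\infty$, the term $\lambda^2\ell(p)$ is the momentum dependent part of the self-energy, which no constant counterterm removes. Theorem 2 says that it is the only correction that can be larger than $\lambda^2$.

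For $\Psi$ and $(q,r,h,l)=(1,1,0,0)$ the amplitude is the kernel of the one-particle density matrix, up to transposition. Its difference from a rank one projection has trace zero and at most one negative eigenvalue. So Theorem 2 gives the rate $1/n$ in trace norm.

Theorem 1 is formulated for coherent states and contains the multiplier, whereas the norm approximation of Falconi, Lampart, Leopold and Mitrouskas (2023) is at fixed particle number. We do not prove that the rate in Theorem 1 or the growth in $T$ is optimal. For $\mu>0$ and finite energy data, $R$ can be taken independent of $T$, so the errors grow at most exponentially in time.

## 3. Classical theory.

The globalization argument below is that of Colliander, Holmer and Tzirakis (2008). We also need stability under conjugation by $e^{i\theta\ell}$.

**Lemma 3.1.** *For $\mathsf p\in\{3,6\}$ and $1/\mathsf q=1/\mathsf p+1/3$,*
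$$\|Au\|_{\mathsf q}+\|[\ell,A]u\|_{\mathsf q}\le K\|A\|_{\dot H^{1/2}}\|u\|_{\mathsf p}.$$

*Proof.* The first term is bounded using $\dot H^{1/2}\subset L^3$. For the second, the formula
$$\log(1+p^2/b^2)=\int_0^\infty(1-e^{-sp^2})e^{-b^2s}\,\frac{\mathrm ds}{s}$$
bounds the kernel of $[\ell,A]$ by $K|A(x)-A(y)||x-y|^{-3}$. By Cauchy–Schwarz,
$$|[\ell,A]u(x)|\le K\Big(\int\frac{|A(x)-A(y)|^2}{|x-y|^{7/2}}\mathrm dy\Big)^{1/2}\Big(\int\frac{|u(y)|^2}{|x-y|^{5/2}}\mathrm dy\Big)^{1/2}.$$
By Minkowski's inequality and Besov embedding, the $L^{12/5}$ norm of the first factor is at most $K\|A\|_{\dot B^{1/4}_{12/5,2}}\le K\|A\|_{\dot H^{1/2}}$. By the Hardy–Littlewood–Sobolev inequality, the second factor has norm at most $K\|u\|_{\mathsf p}$ in the Lebesgue space of reciprocal exponent $1/\mathsf p-1/12$. Hölder's inequality concludes. ∎

For $|\theta|\le1$ put $u_{t,\theta}=e^{-i\theta\ell}e^{it\Delta}u$, and define the real bilinear map
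$$F^\theta_t(z,z')=\Big(e^{i\theta\ell}e^{-it\Delta}\big(A[e^{-it\omega}\alpha]\,u'_{t,\theta}\big),\ \ e^{it\omega}f\int e^{-ikx}\,\overline{u_{t,\theta}}\,u'_{t,\theta}\,\mathrm dx\Big).$$
For a continuous function $\theta(t)$ with values in $[-1,1]$, we consider
$$i\dot z=F_t^{\theta(t)}(z,z).\tag{3.1}$$
For $\theta=0$ this is (1.2) in the interaction representation. For $\theta=\kappa t$ it is the same system with $-\Delta$ replaced by $-\Delta+\kappa\ell$.

We have $\|A[\alpha]\|_{\dot H^{1/2}}\le K\|\alpha\|_2$. By Mikhlin's theorem, $e^{i\theta\ell}$ is bounded on $L^{\mathsf p}$ for $1<\mathsf p<\infty$, uniformly in $\sigma$. Lemma 3.1, used by duality for the second component, therefore bounds the two components of both $F_t^\theta$ and $\partial_\theta F_t^\theta$ in $L^2$ by
$$K\|\alpha\|_2\|e^{it\Delta}u'\|_6\qquad\text{and}\qquad K\|e^{it\Delta}u\|_3\|e^{it\Delta}u'\|_3 .$$

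For a path on $I=[s,t]$ set $\|z\|_I=\|z(s)\|+\int_I\|\dot z\|$. Write $z(v)=z(s)+\int_s^v\dot z$, and apply Minkowski's inequality and the Strichartz estimates in $L^2_tL^6_x$ and $L^4_tL^3_x$ (Keel and Tao 1998). This gives
$$\|F_1^\theta(z,z')\|_{L^2(I)}\le K\|\alpha\|_I\|u'\|_I,\qquad \|F_2^\theta(z,z')\|_{L^2(I)}\le K\|u\|_I\|u'\|_I .\tag{3.2}$$
The same bounds hold for $F^\theta-F^0$, with an extra factor $\sup|\theta|$.

**Proposition 3.2.**

1. *Equation (3.1) has a unique locally absolutely continuous global solution for each datum. It satisfies $\|z(t)\|\le K'e^{K'|t|}$, where $K'$ depends only on $\|z(0)\|$. If $\|z\|\le R+1$ on $I$ and $|I|\le1$, then $\|\dot z\|_{L^2(I)}\le K$.*
2. *Let $z$ and $z'$ solve (3.1) with $\theta$ and with $0$. Suppose both are bounded by $R+1$ on an interval $J\subset[-T,T]$ containing $s$. Then*
$$\sup_J\|z-z'\|+\int_J\|\dot z-\dot z'\|\le K_T\big(\|z(s)-z'(s)\|+\sup_J|\theta|\big).$$
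3. *As $\sigma\to\infty$, the solutions converge in $\|\cdot\|_I$, for every bounded $I$, to the solution for $\sigma=\infty$.*

*Proof.* By (3.2), the integral equation is a contraction in $\|\cdot\|_I$ when $|I|=c(1+\|z(s)\|)^{-2}$, and $\|u\|_I\le2\|u(s)\|$. The norm of $u$ is conserved because $A$ is real. On such an interval,
$$\|\alpha(t)-\alpha(s)\|\le K|I|^{1/2}\|u_0\|^2\le K'|I|(1+\|z(s)\|).$$
Iteration gives the first point.

On intervals of length $c$, the bounds (3.2) give $\|z-z'\|_I\le2\|z(s)-z'(s)\|+K\sup|\theta|$. Iteration gives the second point.

For the third, $1_{|k|\le\sigma}$ converges strongly on $L^2$ and $e^{i\theta\ell}$ converges strongly on $L^{\mathsf p}$. By dominated convergence, $F^\theta(z,z)$ converges in $L^1(I)$ for each fixed path $z$. The same stability estimate then applies. ∎

Let $z^\kappa=(u^\kappa,\alpha^\kappa)$ be the solution with $\theta=\kappa t$ and datum $z_0$. We use the two values $\kappa=0$ and $\kappa=\lambda^2$. A continuity argument shows that, if $\lambda^2\le1/K_T$ for a suitable $K_T$, then $\|z^\kappa\|\le R+1$ on $[-T,T]$ and
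$$\|z^\kappa-z^0\|_{[-T,T]}\le K_T\lambda^2 .\tag{3.3}$$

## 4. Quantum theory.

From now on $\sigma<\infty$ until limits are taken. We write $X_I=X_{ts}=X(t,s)$ for $I=[s,t]$. The arguments for $t<s$ are identical. We fix $\gamma=2/5$.

### 4.1. The interaction and its second iterate.

For $0\le\kappa\le1$ put $\epsilon(p)=p^2+\kappa\ell(p)$. The function $\ell$ is Lipschitz, and $\epsilon(p)-p^2/2$ is convex. As a function of $y=p^2$,
$$1\le \frac{\mathrm d\epsilon}{\mathrm dy}\le1+\frac1{1+y}.\tag{4.1}$$
Let $U_0^\kappa(t)=\exp\{-it(H_0+\kappa\,\mathrm d\Gamma_1(\ell))\}$ and $H_I(t)=U_0^\kappa(t)^*H_IU_0^\kappa(t)$. For $\kappa=\lambda^2$, the propagator
$$\widetilde U(t,s)=U_0^\kappa(t)^*U(t-s)U_0^\kappa(s)$$
is generated by $\lambda H_I(t)+\lambda^2\mathrm d\Gamma_1(\Sigma)$.

The operator $H_I(v)$ is the sum of two monomials. Their kernels are the *emission vertex* $G_v$ and the *absorption vertex* $G_v^*$, where in momentum space
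$$(G_vu)(p-k,k)=f(k)e^{ivD(p,k)}\hat u(p),\qquad D(p,k)=\epsilon(p-k)+\omega(k)-\epsilon(p).$$
By Wick's theorem, $H_I(v)H_I(v')$ is a sum of monomials whose kernels we call *diagrams*. A diagram has a later vertex, at $v$, and an earlier one, at $v'<v$. They are joined by no line, one particle line, or one boson line, with the single exception of the doubly contracted diagram $G_v^*G_{v'}$. The separate treatment of this diagram parallels the splitting into diagonal and off-diagonal terms in Lampart and Schmidt (2019).

For $0<\tau\le1$ put $\mathfrak m(D)=\min(\tau,|D|^{-1})$.

**Lemma 4.1.** *If $D(k)-k^2/2$ is convex, then*
$$\int_{|D|\le1}f^2\le K,\qquad \int f^2\mathfrak m(D)^2\le K\tau,\qquad \int f^2\mathfrak m(D)^2\log^2(2+|D|)\le K\tau\log^2(2/\tau).$$

*Proof.* The level set $\{D=\min D+b^2\}$ is a convex surface contained in a ball of radius $\sqrt2\,b$, and $|\nabla D|\ge\sqrt2\,b$ on it. Its area inside any ball of radius $\varrho$ is at most $\min(4\pi\varrho^2,8\pi b^2)$. Hence the integral of $|k|^{-1}$ over it is at most $Kb$. Since $f^2\le K|k|^{-1}$, the coarea formula gives the first bound. The others follow by applying the first to $D-j$ and summing over $j\in\mathbb Z$. ∎

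**Lemma 4.2.** *Let $|I|=\tau\le1$, and let $\triangle=\{(v,v')\in I^2:v>v'\}$. For every diagram $\Gamma$ with at most one line,*
$$\Big\|\int_IG_v\Big\|\le K\tau^{1/2},\qquad \Big\|\iint_\triangle\Gamma\Big\|\le K\tau,\qquad \Big\|\iint_\triangle G_v^*G_{v'}+i\tau\Sigma\Big\|\le K\tau\log\frac2\tau .$$
*If $I\subset[-T,T]$, the $\kappa$-derivatives of these three operators are bounded by $K_T\tau^\gamma$, $K_T\tau^{2\gamma}$ and $K_T\tau^{2\gamma}$ respectively.*

*Proof.* The first bound follows from $|\int_Ie^{ivD}\mathrm dv|\le2\mathfrak m(D)$ and Lemma 4.1.

*Diagrams with at most one line.* Let $k,k'$ be the boson momenta at the later and earlier vertex. Let $D,D'$ be the outgoing minus the incoming energy at these vertices. The kernel is $f(k)f(k')\mathcal J$, with $\mathcal J=\iint_\triangle e^{ivD+iv'D'}$. Integrate first in $v'$, or by parts in $v$ if $|D'|\tau\le1$. This gives the first of the bounds
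$$|\mathcal J|\le K\mathfrak m(D')\big[\mathfrak m(D)+\mathfrak m(D+D')\big],\qquad |\mathcal J|\le K\mathfrak m(D)\big[\mathfrak m(D')+\mathfrak m(D+D')\big],\tag{4.2}$$
and the second follows by symmetry.

Suppose the kernel is bounded by a product $g_eg_a$. By Cauchy–Schwarz, the squared operator norm is at most $(\sup\int g_e^2)(\sup\int g_a^2)$. Here the first integral is over the emitted boson momenta, with the incoming momenta of the diagram fixed. The second is over the absorbed ones, with the outgoing momenta fixed. The momentum of a boson line counts in both.

Unless both vertices absorb, use the first bound in (4.2). Assign $f(k')\mathfrak m(D')$ to the earlier vertex and the remaining factor to the later one. Put the factor of an emitting vertex in $g_e$ and that of an absorbing vertex in $g_a$. If both emit, integrate in $k$ before $k'$. If both absorb, use the second bound, with the roles of the vertices exchanged.

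In each integration, the argument of $\mathfrak m$ is, up to a sign and an additive constant, of the form $\epsilon(P-\cdot)+\omega(\cdot)$ with $P$ fixed. (Recall that $D+D'$ is the total outgoing minus the total incoming energy.) The only exception is $D+D'$ in the presence of a boson line, which has the form $\epsilon(P-k)+\epsilon(P'+k)$. Lemma 4.1 applies in every case. Each of the two integrations gives $K\tau$, which proves the second bound.

*The self-energy.* The operator $\iint_\triangle G_v^*G_{v'}$ multiplies $\hat u(p)$ by $\int f^2\,\mathsf h(D(p,k))\,\mathrm dk$, where
$$\mathsf h(D)=\int_0^\tau(\tau-v)e^{-ivD}\mathrm dv=-i\tau D^{-1}1_{|D|>1/\tau}+O(\mathfrak m(D)^2).$$
Put $g(D)=D^{-1}1_{|D|>1}$. By Lemma 4.1 it suffices to prove
$$\int f^2g(D(p,k))\,\mathrm dk=\Sigma(p)+O(1).$$

Let $\langle p\rangle=(1+p^2)^{1/2}$. For $|k|\ge K\langle p\rangle$ we have $D=k^2+O(\langle p\rangle|k|)$. This region contributes
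$$(4\pi^2)^{-1}\log_+(\sigma/\langle p\rangle)+O(1)=\Sigma(p)+O(1).$$
The complementary region contributes $O(1)$ if $|p|\le1$.

If $|p|>1$, use the coordinates $\varrho=|k|$ and $y=|p-k|^2$, in which $\mathrm dk=\pi\varrho|p|^{-1}\mathrm d\varrho\,\mathrm dy$. By (4.1) and $g\in L^2(\mathbb R)$,
$$\int g(D)\,\mathrm dy=\log\frac{\max(|D_+|,1)}{\max(|D_-|,1)}+O(1).$$
The endpoint values are $D_\pm=\varrho(\varrho\pm2|p|)+O(1+\varrho)$. With $\mathsf d=\min(\varrho,|\varrho-2|p||)$ they satisfy
$$c\,\mathsf d^2\le\max(|D_\pm|,1)\le Kp^2.$$
Since $\varrho f^2\le K$, the contribution is at most $K|p|^{-1}\int_0^{K|p|}(1+|\log(|p|/\mathsf d)|)\,\mathrm d\varrho\le K$.

*Derivatives.* We claim that $\partial_\kappa D=\ell(p-k)-\ell(p)$ satisfies
$$|\partial_\kappa D|\le K\log(2+|D|).$$
Indeed $|\partial_\kappa D|\le|\log(\langle p-k\rangle/\langle p\rangle)|$. If this ratio is outside $[1/2,2]$, and $M$ is the larger of $\langle p\rangle$ and $\langle p-k\rangle$, then $|D|\ge\frac34M^2-2M-\mu$. The claim follows.

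Differentiating $\mathcal J$ inserts the factor $i(v\,\partial_\kappa D+v'\partial_\kappa D')$. Writing $v=s+\int_s^v\mathrm ds_1$, and likewise for $v'$, leads to integrals over triangles and rectangles, which obey (4.2). So, apart from a factor $KT$, each $\mathfrak m(\cdot)$ is replaced at worst by $\mathfrak m(\cdot)\log(2+|\cdot|)$. The same holds for $\int_IG_v$. For the self-energy use $|\mathsf h'|\le K\tau\mathfrak m^2$. The last bound of Lemma 4.1 concludes. ∎

The integral of any diagram over a rectangle factorizes into two vertex integrals. It is therefore bounded by the first estimate of the lemma.

### 4.2. Dyson expansions.

Let $\mathcal N$ be a number operator, $P_m=1_{\mathcal N\le m}$, and $|X|_m=\|XP_m\|$. An operator has *width* $w$ if it changes $\mathcal N$ by at most $w$.

Consider a unitary propagator $\mathcal U$ generated by $V_1(t)+V_2(t)$. We assume that the $V_i$ have width $2$ and are strongly continuous on each $P_m$, and that $|V_i(t)|_m\le K_\sigma m^{3/2}$. We also assume Duhamel's formula on vectors with bounded $\mathcal N$. These qualitative properties hold for all propagators below, as in Falconi (2013, Section IV), because $\sigma<\infty$.

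Define $Y^{(-1)}=0$, $Y^{(0)}=1$, and
$$Y^{(d)}_{ts}=-i\int_s^t\big(V_1(v)Y^{(d-1)}_{vs}+V_2(v)Y^{(d-2)}_{vs}\big)\mathrm dv .$$
Then $Y^{(d)}$ has width $2d$, and $Y^{(d)}_{ts}=\sum_jY^{(j)}_{tv}Y^{(d-j)}_{vs}$. For $d\ge3$, both $|Y_I^{(d)}|_m$ and $|\mathcal U_I-\sum_{j<d}Y_I^{(j)}|_m$ are $O(|I|^2)$, with constants that depend on $\sigma$ and polynomially on $m$.

**Lemma 4.3.** *Let $b\in\{1,4\}$ and $\rho>0$. Suppose that*
$$|Y^{(j)}_I|_m\le(\rho m^b|I|)^{j\gamma},\qquad j=1,2,$$
*whenever $m\ge1$, $|I|\le1$ and $\rho m^b|I|\le1$. There are absolute constants $c_0,K_0$ such that, if $|I|\le1$ and $x=\rho(m+2d)^b|I|\le c_0$, then*
$$|Y_I^{(d)}|_m\le(K_0x)^{d\gamma}\quad(d\ge1),\qquad \Big|\mathcal U_I-\sum_{j<d}Y^{(j)}_I\Big|_m\le(K_0x)^{d\gamma}\quad(d\ge3).$$

*Proof.* For $d\ge3$, repeated bisection gives
$$Y^{(d)}_I=\sum_J\sum_{j=1}^{d-1}Y^{(j)}_{J^+}Y^{(d-j)}_{J^-},$$
where $J$ runs over the dyadic subintervals of $I$ and $J^\pm$ are its halves. Let $a_d$ be the best constant in $|Y^{(d)}_I|_m\le a_dx^{d\gamma}$. Since $d\gamma\ge6/5$, we get $a_d\le K\sum_{j=1}^{d-1}a_ja_{d-j}$. This is the Catalan recursion, so $a_d\le K^d$ with a larger $K$.

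Now let $S=\sum_{j<d}Y^{(j)}$ and $E=\mathcal U-S$. Then
$$E_{ts}=\mathcal U_{tv}E_{vs}+E_{tv}S_{vs}+(S_{tv}S_{vs}-S_{ts}).$$
The last term contains only products $Y^{(i)}Y^{(j)}$ with $i+j\ge d$. Let $e_i$ be the supremum of $|E_J|_{m+2di}$ over $J\subset I$ with $|J|\le2^{-i}|I|$, and put $x_i=(i+2)^b2^{-i}x$. Unitarity and the first bound give
$$e_i\le(2+Kx_i^\gamma)\,e_{i+1}+d^2(Kx_i)^{d\gamma}.$$
We have $2^ie_i\to0$ and $\prod_i(1+Kx_i^\gamma)\le K$. Therefore
$$e_0\le Kd^2\sum_i2^i(Kx_i)^{d\gamma}\le(K_0x)^{d\gamma}.\qquad∎$$

### 4.3. The quantum fluctuations.

We assume $\lambda^2\le1/K_T$, so that (3.3) holds. Let $Q(t)$ be the sum of the terms obtained from $H_I(t)$ by replacing exactly one of its three operators by the corresponding component of $z^\kappa(t)$ or of its conjugate. For a parameter $\eta\in[0,1]$ put
$$V_1(t)=Q(t)+\eta H_I(t),\qquad V_2(t)=\int\big(\overline{u^\kappa(t)}+\eta\psi^*\big)\,\Sigma\,\big(u^\kappa(t)+\eta\psi\big)\,\mathrm dx .$$
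For $\kappa=\lambda^2$ and $\eta=\lambda$, the operator $V_1+V_2$ generates
$$W(t,s)=\exp\Big\{-\frac i{2\lambda^2}\int_s^t\langle u^\kappa,i\dot u^\kappa\rangle\Big\}\,C(z^\kappa(t)/\lambda)^*\,\widetilde U(t,s)\,C(z^\kappa(s)/\lambda).\tag{4.3}$$
This is Hepp's computation: equation (3.1) cancels the terms of order $\lambda^{-1}$, and the phase cancels those of order $\lambda^{-2}$.

For $\eta=0$ we call the propagator $\widetilde U^\kappa_2$. In particular $U_2(t,s)=U_0^0(t)\widetilde U_2^0(t,s)U_0^0(s)^*$. In the rest of this section $\mathcal N=N$, $I\subset[-T,T]$ and $|I|\le1$.

**Lemma 4.4.** *For $j=1,2$, each coefficient of the polynomial $\eta\mapsto Y_I^{(j)}$ has $|\cdot|_m\le Km^{3j/2}|I|^{j\gamma}$. At $\eta=0$, the difference between the operators for $\kappa=\lambda^2$ and for $\kappa=0$ obeys the same bound, with $K_T\lambda^2$ in place of $K$.*

*Proof.* The kernels are vertices and diagrams in which at most one leg per vertex is paired with $z^\kappa$. The doubly contracted term of $Y^{(2)}$ and the term $-i\int V_2$ have the same external legs.

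Write $z^\kappa(v)=z^\kappa(s)+\int_s^v\dot z^\kappa(s_1)\mathrm ds_1$, and likewise at $v'$ with variable $s_2$. For fixed $s_1,s_2$, the remaining integral is over
$$\{t>v>v',\ v>s_1,\ v'>s_2\}.$$
This set is the triangle over $[\max(s_1,s_2),t]$, together with a rectangle if $s_1>s_2$. The counterterm is integrated over the same interval $[\max(s_1,s_2),t]$. It therefore combines with the self-energy exactly as in Lemma 4.2.

That lemma bounds the kernels by $K(1+\|z^\kappa\|_I)^j|I|^{j\gamma}$, and $\|z^\kappa\|_I\le K$. For the last assertion, first vary $\kappa$ in the kernels, using the derivative bounds. Then vary the path, using (3.3). ∎

We write $X=O(\varepsilon)$ if for every $\nu$ there is a $\nu'$, independent of $\lambda,\sigma,T$ and the data, such that $\|X\Phi\|_{(\nu)}\le K_T\varepsilon\|\Phi\|_{(\nu')}$. We write $X=O_0(\varepsilon)$ if this holds for $\nu=0$.

Let $S=1+Y^{(1)}+Y^{(2)}=\sum_j\eta^jS^{(j)}$. Apply Lemma 4.3 with $b=4$, $d=3$ and $\rho=K$. When $x>c_0$, its conclusion follows directly from unitarity and Lemma 4.4, with a larger constant. Summing over dyadic $m$ gives
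$$W_I-S_I\big|_{\eta=\lambda}=O_0(|I|^{6/5}),\qquad \widetilde U^\kappa_{2,I}-S_I^{(0)}=O_0(|I|^{6/5}).\tag{4.4}$$
Moreover, every $\eta$-coefficient of $S_{tv}S_{vs}-S_{ts}$ is $O(|I|^{6/5})$.

**Lemma 4.5.** *For $|s|,|t|\le T$ we have $\|\widetilde U_2^\kappa(t,s)\Phi\|_{(\nu)}\le K_T\|\Phi\|_{(\nu)}$.*

*Proof.* The generator is quadratic, with a bounded number conserving part and a square integrable pair kernel. So $\widetilde U_2^\kappa$ implements a Bogoliubov transformation whose antilinear part $\mathsf v$ is Hilbert–Schmidt. For such a transformation (see Dereziński and Gérard 2013, Chapter 11),
$$|\langle\Omega,\widetilde U^\kappa_2\Omega\rangle|=\det(1+\mathsf v^*\mathsf v)^{-1/4}.$$
By (4.4) and Lemma 4.4, whose constants here do not depend on $T$, the left side is at least $1/2$ when $|I|\le c$. Thus $\|\mathsf v\|_{HS}^2\le15$.

It follows that $\widetilde U_2^{\kappa*}N\widetilde U^\kappa_2$ is a quadratic polynomial with kernels bounded by $K$. Its powers give the claim for even $\nu$ and $|I|\le c$, with constant $K$. Interpolate in $\nu$ and compose in time. ∎

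Interpolating between (4.4) and Lemma 4.5 gives
$$E^{(0)}_I:=\widetilde U^\kappa_{2,I}-S^{(0)}_I=O(|I|^\zeta),\qquad\zeta=11/10.\tag{4.5}$$

### 4.4. The evolution $W(t,s)$.

**Lemma 4.6.** *Let $\mathcal U,\mathcal U'$ be propagators that obey the bound of Lemma 4.5. Suppose $X_I=O(|I|^2)$ with constants that may depend on $\sigma$, and*
$$X_{ts}-\mathcal U_{tv}X_{vs}-X_{tv}\,\mathcal U'_{vs}=O(\varepsilon|I|^\zeta)\qquad(s<v<t).$$
*Then $X_I=O(\varepsilon|I|^\zeta)$.*

*Proof.* The quantity $\mathcal U_{0t}X_{ts}\,\mathcal U'_{s0}$ is additive up to $O(\varepsilon|I|^\zeta)$. Bisect repeatedly. The errors are summable because $\zeta>1$, and the sum over the finest partition tends to zero. ∎

Write $V_1+V_2=\sum_{i\le2}\eta^iV^{[i]}$. The Taylor coefficients in $\eta$ of the propagator are $W^{(0)}=\widetilde U_2^\kappa$ and, with $W^{(-1)}=0$,
$$W^{(j)}_{ts}=-i\int_s^t\widetilde U_2^\kappa(t,v)\big(V^{[1]}(v)W^{(j-1)}_{vs}+V^{[2]}(v)W_{vs}^{(j-2)}\big)\mathrm dv .$$
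They satisfy $W^{(j)}_{ts}=\sum_iW^{(i)}_{tv}W^{(j-i)}_{vs}$. Put $W^{[d]}=\sum_{j\le d}\lambda^jW^{(j)}$. For the cut off model, such expansions are due to Falconi, Leopold, Mitrouskas and Petrat (2023).

**Proposition 4.7.** *For $\kappa=\lambda^2$, $|s|,|t|\le T$, and all $j\ge0$ and $d\ge2$,*
$$W^{(j)}_{ts}=O(1),\qquad \widetilde U_2^\kappa(t,s)-\widetilde U_2^0(t,s)=O(\lambda^2),\qquad W_{ts}-W^{[d]}_{ts}=O_0(\lambda^{d/20}).$$

*Proof.* *First estimate.* Let $E^{(j)}=W^{(j)}-S^{(j)}$. By Duhamel's formula it is $O(|I|^2)$ with $\sigma$-dependent constants. We prove $E_I^{(j)}=O(|I|^\zeta)$ by induction, starting from (4.5). We have
$$E^{(j)}_{ts}=\sum_{i=0}^j\big(W^{(i)}_{tv}W^{(j-i)}_{vs}-S^{(i)}_{tv}S^{(j-i)}_{vs}\big)+O(|I|^{6/5}).$$
The terms with $0<i<j$ are $O(|I|^\zeta)$ by induction. The terms $i=0$ and $i=j$ add up to
$$W^{(0)}_{tv}E^{(j)}_{vs}+E^{(j)}_{tv}W^{(0)}_{vs}+E^{(0)}_{tv}S^{(j)}_{vs}+S^{(j)}_{tv}E^{(0)}_{vs}.$$
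Lemma 4.6 completes the induction.

Hence $W^{(j)}=O(1)$ on unit intervals. The composition rule extends this to $[-T,T]$, because each resulting product has at most $j$ factors other than $W^{(0)}$.

*Second estimate.* Here $\eta=0$, and a prime means $\kappa=0$. Write $E=E^{(0)}$, $X=E-E'$ and $\partial S=S-S'$. Then
$$X_{ts}-\widetilde U^\kappa_{2,tv}X_{vs}-X_{tv}\widetilde U^0_{2,vs}=E_{tv}\,\partial S_{vs}+\partial S_{tv}\,E'_{vs}+(S_{tv}S_{vs}-S_{ts})-(S'_{tv}S'_{vs}-S'_{ts}).$$
The right side is $O(\lambda^2|I|^\zeta)$ by Lemma 4.4 and (4.5). By Lemma 4.6, $X_I=O(\lambda^2)$. So $\widetilde U_2^\kappa-\widetilde U_2^0=X+\partial S=O(\lambda^2)$ on unit intervals, and on $[-T,T]$ by telescoping.

*Third estimate.* Partition $[s,t]$ into at most $3T/\tau$ intervals $J_i=[t_i,t_{i+1}]$ of length at most $\tau\le1$. Then
$$W_{ts}-W^{[d]}_{ts}=\sum_iW_{t\,t_{i+1}}\Big[(W_{J_i}-W_{J_i}^{[d]})W^{[d]}_{t_is}+\big(W^{[d]}_{J_i}W^{[d]}_{t_is}-W^{[d]}_{t_{i+1}s}\big)\Big].$$
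The first term in the bracket is $O_0(\tau^\zeta)$, by (4.4) and the bounds on $E^{(j)}$. The second is $O(\lambda^{d+1})$, by the composition rule. Since $W$ is unitary, the sum is $O_0(\tau^{1/10}+\lambda^{d+1}/\tau)$. Take $\tau=\lambda^{d/2}$. ∎

### 4.5. Proof of Theorem 1.

If $\lambda^2>1/K_T$, the estimate follows from unitarity. Otherwise, Proposition 4.7 with $d=20$ gives
$$W(t,s)=\widetilde U_2^0(t,s)+O_0(\lambda).\tag{4.6}$$
By the Weyl relations, $C(z^\kappa/\lambda)$ equals $C(z^0/\lambda)\,C((z^\kappa-z^0)/\lambda)$ up to a phase. The last factor is $1+O_0(\lambda)$, by (1.1) and (3.3). Insert these facts in (4.3) with $s=0$, and apply $U_0^\kappa(t)$. This proves the estimate for $\sigma<\infty$.

Now let $\sigma\to\infty$. By Proposition 3.2, the classical solutions are eventually bounded by $R+1$. For fixed small $\lambda$, every factor of (4.3) converges strongly, and so does $W(t,s)$. The error in (4.6) is uniform in $\sigma$, and $\lambda$ is arbitrarily small. Hence $\widetilde U_2^0(t,s)\Phi$ is Cauchy for $\Phi$ in a dense set, and thus for all $\Phi$.

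The same holds with $s$ and $t$ exchanged, so the limit is a unitary propagator. The phases converge as well, and the estimate passes to the limit. ∎

## 5. Classical limit of annihilation and creation operators.

### 5.1. A bound on the number of bosons.

In this subsection the constants depend only on $\mu$, and on $\nu$ where indicated.

**Proposition 5.1.** *For every $\nu\ge0$, with $a=400\nu+2$, and for all $t$, $\lambda\le1$ and $\sigma<\infty$,*
$$\|U(t)\Phi\|_{(\nu)}\le K_\nu\lambda^{-a}\,\big\|e^{K\nu\lambda^2|t|N_1}\Phi\big\|_{(a)} .$$

The important point is that the exponent is linear in $N_1$. A direct use of Lemma 4.3 would give $N_1^2$.

*Proof.* The particle number is conserved, so fix it equal to $n\ge1$. We work on $L^2(\mathbb R^{3n})\otimes\mathscr F$, where $\mathscr F$ is the boson Fock space, with no symmetry imposed on the particles. Take $\mathcal N=N_2$, $V_1=\lambda H_I(t)$ and $V_2=\lambda^2\sum_j\Sigma(p_j)$. By Lemma 4.2,
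$$|Y_I^{(1)}|_m\le K\lambda n(m|I|)^{1/2},\qquad |Y_I^{(2)}|_m\le K\lambda^2n^2m|I|+K\lambda^2n|I|\log(2/|I|).$$
If $y=\lambda^2n^2m|I|\le1$, the last term is at most $K\frac{y}{nm}\log(2n^2m/y)\le Ky^{2\gamma}$. So Lemma 4.3 applies with $b=1$ and $\rho=K\lambda^2n^2$.

Let $\widetilde U^j$ be the propagator in which only particle $j$ is coupled, with its own counterterm. Lemma 4.3 applies to it with $\rho=K\lambda^2$. We denote its Dyson terms by $Y^{j,(i)}$.

Take
$$m\ge m_0=K_*(n/\lambda)^{400},\qquad |I|\le c_*/(\lambda^2m),$$
with $c_*$ small and then $K_*$ large. All products of polynomials in Steps 1 and 2 have width at most $m$. We estimate their factors in $|\cdot|_{4m}$.

*Step 1: the particles decouple.* We claim that
$$|\widetilde U_I-\widetilde U_I^n\cdots\widetilde U_I^1|_{2m}\le Km^{-1/25}.\tag{5.1}$$
Split $I$ into $L=\lceil m^{1/4}\rceil$ equal intervals $J$. Let $S_J$ and $S_J^j$ be the Dyson polynomials of order two of $\widetilde U_J$ and $\widetilde U^j_J$. Lemma 4.3 gives
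$$|\widetilde U_J-S_J|_{4m}\le Kn^3L^{-6/5},\qquad |\widetilde U^j_J-S^j_J|_{4m}\le KL^{-6/5}.$$
In particular, any product of at most $nL$ factors $S^j_J$, or of at most $L$ factors $S_J$, has $|\cdot|_{2m}\le K$.

Compare $S_J$ with $S^n_J\cdots S_J^1$. The terms of order at least three in the product contribute $Kn^3L^{-6/5}$. At order two, consider a pair $i\ne j$. The uncontracted parts of the two time orderings fill the square $J^2$, and so reproduce the uncontracted part of $Y^{i,(1)}_JY^{j,(1)}_J$. Only diagrams with a boson line remain, and each is bounded by $K\lambda^2|J|\le K/m$. Thus
$$|S_J-S^n_J\cdots S_J^1|_{3m}\le Kn^3L^{-6/5}+Kn^2/m.$$

Next, $S^i_J$ is a polynomial in $a^\#$ whose coefficients act only on particle $i$. By Lemma 4.2, its kernels of degree $e=1,2$ have norm at most $Km^{-e/2}$. For $i\neq j$, the uncontracted terms cancel in $[S^i_J,S^j_{J'}]$. Each contraction removes two legs, so
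$$|[S^i_J,S^j_{J'}]|_{3m}\le K/m.$$

We can pass from $\prod_J\prod_jS^j_J$ to $\prod_j\prod_JS^j_J$ by at most $(nL)^2$ transpositions of this kind. Telescoping bounds the left side of (5.1) by
$$Kn^3L^{-1/5}+Kn^2L^2/m\le Km^{-1/25}.$$

*Step 2: an exponential weight.* This is a variant of the Combes–Thomas method. Let $d=\lceil m^{1/100}\rceil$. Split $I$ into $n^2$ equal intervals, and let $\mathcal P_I$ be the product of the polynomials $\sum_{i<d}Y^{(i)}$ over them. Put
$$\mathcal Q^j=\sum_{i<d}Y_I^{j,(i)},\qquad \mathcal Q=\mathcal Q^n\cdots\mathcal Q^1.$$
For small $c_*$, Lemma 4.3 gives
$$|\widetilde U_I-\mathcal P_I|_{2m}\le2n^22^{-d},\qquad |\widetilde U^j_I-\mathcal Q^j|_{4m}\le2^{-d},\qquad |Y^{j,(i)}_I|_{4m}\le2^{-i}\quad(i<d).\tag{5.2}$$
Together with (5.1), this gives $|\mathcal P_I-\mathcal Q|_{2m}\le Km^{-1/25}$.

Both $\mathcal P_I$ and $\mathcal Q$ have width $w=2n^2d\le Km^{3/200}$. Set $\beta=1/w$ and $X^\beta=e^{\beta N_2}Xe^{-\beta N_2}$. Decompose an operator into the parts that shift $N_2$ by a fixed amount. No part has larger $|\cdot|_m$ than the operator itself, since it is an average of conjugates by $e^{i\phi N_2}$. Consequently
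$$|(\mathcal P_I-\mathcal Q)^\beta|_{2m}\le Kwm^{-1/25}\le\beta,$$
$$|(\mathcal Q^j)^\beta|_{4m}\le1+2^{-d}+\sum_{i<d}(4i+1)(e^{2i\beta}-1)2^{-i}\le1+K\beta .$$
It follows that, for a constant $K_1$,
$$|\mathcal P_I^\beta|_{2m}\le e^{K_1n\beta}.\tag{5.3}$$

*Step 3: iteration.* Let $\Phi_0=P_m\Phi_0$ be a unit vector. Take at most $m/(2K_1n)$ consecutive intervals $I_i$ as above, and put $\Phi_i=P_{2m}\mathcal P_{I_i}\Phi_{i-1}$. By (5.3),
$$\|e^{\beta N_2}\mathcal P_{I_i}\Phi_{i-1}\|\le e^{3\beta m/2}.$$
So each projection removes a vector of norm at most $e^{-\beta m/2}$. Summing these errors and those in (5.2) gives
$$\|(1-P_{2m})U(t)P_m\|\le e^{-m^{1/200}}\qquad\text{for }|t|\le\frac{c}{\lambda^2n},\quad m\ge m_0 .$$
For general $t$, apply this $j=\lceil\lambda^2n|t|/c\rceil$ times, doubling $m$ each time:
$$\|(1-P_{2^jm})U(t)\Phi\|\le Ke^{-m^{1/200}}\|\Phi\|+\|(1-P_m)\Phi\| .$$
Multiply by $(2^{j+1}m)^{\nu/2}$ and sum over $m=2^im_0$. We obtain
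$$\|(N_2+1)^{\nu/2}U(t)\Phi\|\le K_\nu2^{j\nu/2}\big(m_0^{\nu/2}\|\Phi\|+\|N_2^{\nu/2+1}\Phi\|\big).$$
Taking the direct sum over $n$ proves the proposition. ∎

In $\Lambda$, the number $N_1$ is Poisson distributed with mean $\lambda^{-2}\|u_0\|_2^2$. In $\Psi$ and $\Theta$ it equals $\lambda^{-2}$. Since $\lambda^2T\le1$, the proposition gives
$$\|U(t)\Xi\|_{(\nu)}\le K_T\lambda^{-2a},\qquad|t|\le T .\tag{5.4}$$

### 5.2. Proof of Theorem 2.

Let first $\sigma<\infty$. If $\lambda^2>1/K_T$, the claim follows from (5.4). So assume the contrary, take $\kappa=\lambda^2$, and write $W=W(t,0)$.

By (5.4), (4.3) and (1.1), $\|W\Omega\|_{(2\nu)}\le K_T\lambda^{-a'}$, where $a'$ depends only on $\nu$. Interpolate this bound with the third estimate of Proposition 4.7. For $d$ large in terms of $\nu$, we obtain
$$\|(W-W^{[d]})\Omega\|_{(\nu)}\le K_T\lambda^2 .\tag{5.5}$$

Let $B$ be the normal ordered product integrated against a kernel $\bar g$ with $\|g\|_2=1$. Conjugating $\lambda^\delta B$ first by $U_0^\kappa(t)$ and then by $C(z^\kappa(t)/\lambda)$ gives
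$$b+\lambda B_1+\lambda^2B_2.$$
Here $B_1$ is linear in the creation and annihilation operators, and $B_1,B_2=O(1)$. By (3.3), the scalar $b$ differs from $\langle g,\Pi(z_\lambda(t))\rangle$ by at most $K_T\lambda^2$. Thus
$$X:=C(z_0/\lambda)^*U(t)^*\lambda^\delta BU(t)C(z_0/\lambda)\Omega=b\,\Omega+\lambda W^*(B_1+\lambda B_2)W\Omega .$$
Use (5.5) for $W\Omega$, and Proposition 4.7 for $W^*=W(0,t)$. We get
$$X=b\,\Omega+\lambda\,\widetilde U_2^{\kappa*}B_1\widetilde U_2^\kappa\Omega+X'+X'',\qquad \|X'\|_{(2)}\le K_T\lambda^2,\quad\|X''\|\le K_T\lambda^3.\tag{5.6}$$
The second term lies in the sector $N=1$, because $\widetilde U^\kappa_2$ is a Bogoliubov transformation. Pairing (5.6) with $\Omega$ proves the theorem for $\Lambda$.

For the other two states we use the following facts about a single Fock space. They are due to Rodnianski and Schlein (2009), Chen and Lee (2011), and Chen, Lee and Schlein (2011); see also Falconi (2013, Section V). Let $\|u\|_2=1$, and put
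$$d_n=(n!)^{1/2}e^{n/2}n^{-n/2}\le Kn^{1/4},\qquad \xi(u)=d_n\,C(\sqrt n\,u)^*u^{\otimes n}.$$
Then
$$u^{\otimes n}=d_n\int_0^{2\pi}e^{in\phi}\,C(\sqrt n\,e^{-i\phi}u)\Omega\,\frac{\mathrm d\phi}{2\pi}.$$
Moreover $\langle\xi(u),\Omega\rangle=1$, the one-particle component of $\xi(u)$ vanishes, and $\|(N+1)^{-1/2}\xi(u)\|\le K$.

Apply the integral formula to the right-hand vector in $\langle g,\mathcal A_\Theta(t)\rangle$. This quantity becomes the average over $(\phi',\phi)$ of $\langle\xi,X\rangle$, where
$$\xi=\xi(e^{-i\phi'}u_0)\otimes\xi(e^{-i\phi}\alpha_0)$$
and $X$ is built from the data $(e^{-i\phi'}u_0,e^{-i\phi}\alpha_0)$. We have $\|(N+1)^{-1}\xi\|\le K$ and $\|\xi\|=d_n^2\le K/\lambda$. Also, $\xi$ has no component with $N=1$. So (5.6) gives
$$|\langle\xi,X\rangle-b|\le K_T\lambda^2 .$$
The phase $e^{-i\phi'}$ multiplies $u(t)$ and leaves $\alpha(t)$ unchanged. Its average therefore produces $\delta_{qr}$. Taking the supremum over $g$ proves the claim for $\Theta$. For $\Psi$, use $\xi=\xi(e^{-i\phi'}u_0)\otimes\Omega$.

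Finally let $\sigma\to\infty$ at fixed $\lambda$. The vectors $U(t)\Xi$ converge in norm, and by (5.4) they are bounded in every $\mathscr H^\nu$. Hence they converge in every $\mathscr H^\nu$, and the amplitudes converge in $L^2$. The classical solutions converge by Proposition 3.2, uniformly in $\phi$ by their Lipschitz dependence on the data. The estimate passes to the limit. ∎

### 5.3. Proof of Theorem 3.

For constant $\theta$, the path $(e^{i\theta\ell}u^0,\alpha^0)$ solves (3.1). Proposition 3.2 therefore gives, for $|s|,|t|\le T$ and $|\theta|\le1$,
$$\|(e^{i\theta\ell}-1)u(t)\|_2\le K_T\big(|\theta|+\|(e^{i\theta\ell}-1)u(s)\|_2\big).$$
Divide by $|\theta|$ and use Fatou's lemma. We find that $\ell u(t)\in L^2$ if and only if $\ell u_0\in L^2$. In that case $\|\ell u(t)\|_2\le K_T(1+\|\ell u_0\|_2)$. The first point now follows from Theorem 2, using dominated convergence in $\phi$ for $\Theta$.

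For the second point put $\theta=t\lambda^2$ and $u=u(t)$, so that $\ell u\notin L^2$. By Theorem 2, up to $O(\lambda^2)$ the two errors are $\|(e^{-i\theta\ell}-1)u\|_2$ and
$$\Big(2\iint\big[1-\cos\theta(\ell(p)-\ell(p'))\big]\,|\hat u(p)|^2|\hat u(p')|^2\,\mathrm dp\,\mathrm dp'\Big)^{1/2}.$$
After division by $|\theta|$, both tend to infinity by Fatou's lemma.

For the third point take $T=1$, and first take $\sigma$ finite and large. Consider the connected correlation in $\Lambda$, that is, the amplitude of $\psi a$ minus the product of the amplitudes of $\psi$ and $a$. By (5.5) and Proposition 4.7, its $L^2$ norm is
$$\lambda^2\,\big\|\langle\widetilde U_2^0(t,0)\Omega,\ \psi(\cdot)a(\cdot)\,\widetilde U_2^0(t,0)\Omega\rangle\big\|_2+O(\lambda^3).$$
By (4.5) and Lemma 4.4, $\widetilde U_2^0(t,0)=1+Y^{(1)}+O(t^{4/5})$. Since $\|\dot u^0\|_{L^1(0,t)}\le Kt^{1/2}$, the function inside the norm is
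$$-i\int_0^tG_vu_0\,\mathrm dv+O(t^{4/5}).$$

To bound this integral from below, restrict $p$ to a ball that carries half of the mass of $u_0$, and $k$ to $|k|\le t^{-1/2}/2$. For small $t$ we have $|tD|\le1$ there. So the norm of the integral is at least $c\|u_0\|_2\,t^{1/2}$.

Thus, for small fixed $t$, the connected correlation has norm at least $c'\lambda^2$ for small $\lambda$, uniformly in large $\sigma$. The same then holds for $\sigma=\infty$. If all three errors in Theorem 2 were $o(\lambda^2)$, the connected correlation would be $o(\lambda^2)$, a contradiction. ∎
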